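\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\poly}{\operatorname{poly}}

\title{A Lossless Reduction from Multi-Parameter to Single-Parameter\\ Bayesian Contract Design with a Fixed Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bayesian contract design (BCD), a principal pays for the outcome of a hidden action taken by an agent of unknown type. A multi-parameter type determines the agent's costs and outcome distributions arbitrarily. A single-parameter type is just his cost per unit of effort. Castiglioni, Chen, Li, Xu and Zuo reduced the first problem to the second, turning $\beta$-approximations into $(\beta-\xi)$-approximations. Their reduction builds a new prior for each input, with exponentially spread types and probabilities.

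We give a polynomial-time reduction that preserves every ratio $\beta$ with no loss and whose prior is fixed in advance. The prior can be the uniform distribution on $[1,2]$. We also determine which priors can be used. Under mild growth and computability conditions, such a reduction exists if and only if the lowest type is positive and carries no atom. The ``only if'' part assumes that NP has no quasi-polynomial-time algorithms.

There are two further results. (a) For each of these priors, it is NP-hard to approximate the optimal contract or menu within a factor $n^{1-\delta}$, where $n$ is the number of actions, and the exponent is optimal. (b) Neither full rank nor unlimited liability alone makes single-parameter BCD tractable, which answers a question of Castiglioni et al.
\end{abstract}

\section{Introduction}

A principal who delegates a task usually sees neither what the agent does nor how costly the work is for him. Bayesian contract design (BCD) models both difficulties. The principal commits to outcome-dependent payments, either as one contract or as a menu of contracts. An agent whose type is drawn from a known prior then chooses a hidden action.

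Two versions of the problem are standard. In \emph{multi-parameter} BCD the type affects all of the agent's data, and optimal solutions are hard to approximate \cite{GSW,CMG1,CMG2}. In \emph{single-parameter} BCD the type only multiplies the costs. For this model Alon, D\"utting and Talgam-Cohen \cite{ADT} obtained positive results, including an optimal contract for the uniform prior on $[0,\bar c]$.

Castiglioni, Chen, Li, Xu and Zuo \cite{CCLXZ} showed that the two versions are nevertheless equivalent in the worst case. Given a multi-parameter instance and $\xi>0$, they build a single-parameter instance whose $\beta$-approximate solutions yield $(\beta-\xi)$-approximate solutions of the original. They remove $\xi$ when $\beta=1$. The prior is a central part of their construction: type $k$ has cost $2^{kl}$ for a large $l$, and its probability is scaled by the same factor. Since the positive results for single-parameter types concern well-behaved priors, one may ask whether the equivalence survives when the reduction cannot choose the prior.

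\subsection{Main Result and Techniques}

It does survive. Our main result, Theorem~\ref{thm:main}, is a reduction to single-parameter BCD with a fixed prior, such as the uniform distribution on $[1,2]$. It converts $\beta$-approximations into $\beta$-approximations for all $\beta$ at once, for both menus and single contracts. The same reduction applies to every maximization problem in poly-APX.

Together with Theorem~\ref{thm:easy}, this classifies all \emph{tame} priors (Definition~\ref{def:tame}) by their lowest type $a$.
\begin{center}
\begin{tabular}{lll}
\toprule
Lowest type & Example & Single-parameter BCD\\
\midrule
$a>0$, no atom & uniform on $[1,2]$ & as hard as multi-parameter BCD\\
$a>0$, atom & the same, mixed with an atom at $1$ & quasi-polynomial approximation scheme\\
$a=0$ & uniform on $[0,1]$ & constant-factor approximation\\
\bottomrule
\end{tabular}
\end{center}

In the first row we also prove hardness of approximation within $n^{1-\delta}$, while linear contracts achieve $O(n)$ (Theorem~\ref{thm:hard}). For menus, the best hardness known to us was an arbitrary constant, even with multi-parameter types \cite{CMG2,CCLXZ}. Finally, \cite{CCLXZ} show that full rank and unlimited liability together make the problem easy, and ask whether either suffices. Theorem~\ref{thm:hard} and Proposition~\ref{prop:ul} show that neither does.

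The reduction has three ingredients. First, we place a sequence of posted-price markets at ever smaller scales near the lowest type. A contract that attracts anyone in a small-scale market must hand almost the whole reward to the agent. This destroys the profit in the larger-scale markets that we link to it, so we can encode independent sets. Second, a continuum of types lets the principal gain by shading her payments. We repeat each market many times and end the repetitions with an \emph{anchor}, which is worth as much as shading can gain. Third, zero-cost actions impose a \emph{fee}. The fee cancels the large constant in the textbook reduction to independent set, and a slight overcharge absorbs all numerical errors.

The fixed prior is the substantial change from \cite{CCLXZ}; for one $\beta$ known in advance, their rounding argument can also remove $\xi$. Our reduction passes through the Cook--Levin theorem, so its instances are polynomially larger than theirs. We do not classify priors that are not tame.

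\subsection{Further Related Work}

Bernasconi, Castiglioni and Celli \cite{BCC} give an additive PTAS for single-parameter contracts and rule out an additive FPTAS. Our results are multiplicative, and our hard instances have exponentially small value, like those of \cite{CCLXZ}. Alon, D\"utting, Li and Talgam-Cohen \cite{ADLT} prove that linear contracts lose a factor $O(n)$ in general and a constant under sufficient uncertainty. The last row of the table is essentially theirs. They also observe that linear contracts can do badly under a uniform prior bounded away from zero.

Several tools are borrowed. Exponentially separated scales appear in \cite{DRT1,CMG1,CCLXZ}. Encoding a vertex by one profitable action and competing actions for its neighbors follows the multi-parameter reductions of \cite{CMG1,CMG2}. We use graph products as in \cite{BS,CLN}, Karp's reduction \cite{Karp}, and the encoding of optimization problems by weighted satisfiability \cite{CP}. Mixing a contract with the reward vector to repair incentives is from \cite{DRT2}.

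\section{Preliminaries: Single-Parameter BCD with a Fixed Prior}

There are $n$ actions and $m$ outcomes, with rewards $r\in[0,1]^m$. Action $b$ has outcome distribution $F_b$, expected reward $R_b=\langle F_b,r\rangle$ and cost $c_b\ge0$. Some action has cost zero. The agent's type $\theta\ge0$ has distribution function $G$, and he bears cost $\theta c_b$ for action $b$. The prior $G$ is fixed, and the input consists of the rational data $(F,c,r)$. In \emph{multi-parameter} BCD the input instead lists $K$ types with their probabilities, each with its own $F^\theta$ and $c^\theta$ and a zero-cost action.

\medskip\noindent\textbf{Contracts and menus.}
A contract is a payment vector $p\in\mathbb R^m_{\ge0}$; non-negativity is called \emph{limited liability}. A menu $P$ is a finite non-empty set of contracts, and a single contract is a menu of size one. Type $\theta$ chooses a pair $(p,b)$ with $p\in P$ that maximizes $\langle F_b,p\rangle-\theta c_b$, breaking ties in the principal's favor. Let $u_P(\theta)\ge0$ be this maximum.

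The principal's \emph{profit} from the type is $\langle F_b,r-p\rangle$. It equals the \emph{welfare} $R_b-\theta c_b$ minus $u_P(\theta)$. We write $U(P)$ for the expected profit, and $\OPT_{\rm single}\le\OPT_{\rm menu}$ for its suprema in the two formats. By the revelation principle, these agree with the optima over incentive-compatible mechanisms in \cite{CCLXZ}. A solution is \emph{$\beta$-approximate} if it earns at least $\beta$ times the optimum of its format.

Let $W(\theta)=\max_b(R_b-\theta c_b)$, and let $R^*(\theta)$ be the largest reward of a maximizer. Then $R^*$ is a non-increasing, left-continuous step function. A \emph{linear} contract $\alpha r$ with $0\le\alpha\le1$ never makes a loss. For $\alpha>0$ it earns $(1-\alpha)R^*(\theta/\alpha)$ from type $\theta$.

\begin{fact}[\cite{DRT1}]\label{fact:lin}
In either model, given a type with maximum welfare $W$, one can efficiently find a linear contract that earns at least $W/n$ from that type.
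\end{fact}
\begin{proof}
The agent's utility under $\alpha r$ grows from $0$ to $W$ along at most $n$ linear pieces. Each slope is the reward $R$ of the chosen action. A piece starting at $\alpha$ contributes at most $(1-\alpha)R$, which is at most the profit of $\alpha r$.
\end{proof}

\begin{definition}\label{def:tame}
Let $a$ be the minimum of the support of $G$. The prior is \emph{tame} if $a$ is rational and the following hold.
\begin{itemize}
\item \emph{Growth.} For some $\kappa>0$, as $x\downarrow0$, either (1) $G(a+x)=\Theta(x^\kappa)$, or (2) $G(a)>0$, $G(a+x)-G(a)=O(x^\kappa)$ and $G$ has finite mean.
\item \emph{Computability.} Given rationals $s$ and $\xi>0$, one can compute $G(s)$ up to error $\xi$, and a rational price $t$ maximizing $(s-t)G(t)$ up to error $\xi$, in time polynomial in their bit lengths.
\end{itemize}
A tame prior is \emph{admissible} if $a>0$ and $G(a)=0$.
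\end{definition}

Uniform, shifted exponential, Pareto and finitely supported priors with rational parameters are tame. When $a>0$, we rescale types and costs so that $a=1$. Constants in asymptotic notation may depend on $G$.

\section{Warm-up: A Tight Inapproximability Ratio}\label{sec:warm}

We begin with a hardness result. Its proof introduces the family of instances that the main reduction also uses.

\begin{theorem}\label{thm:hard}
Fix an admissible prior and $\delta\in(0,1)$. It is NP-hard to compute an $n^{\delta-1}$-approximate single contract or menu, even when $F$ has rank $n$. An $\Omega(1/n)$-approximation can be computed in polynomial time.
\end{theorem}

\subsection{Block Instances}

A \emph{block system} consists of a finite set $V$ of \emph{signals}, a fee $A>0$, an accuracy $\eta\in(0,1/2)$, and blocks $j=1,\dots,J$. Block $j$ has
\begin{itemize}
\item a weight $w_j>0$ and a parameter $\eps_j\in(0,1]$;
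\item one or more \emph{servers}, which are non-empty subsets of $V$;
\item zero or more \emph{spoilers}, which are elements of $V$.
\end{itemize}
All numbers are rational, and $k$ is an upper bound on the size of a server. A set $I\subseteq V$ \emph{satisfies} block $j$ if it contains some server of $j$ and no spoiler of $j$.

The first lemma assigns each block a scale $x_j$, a price $t_j$ and an approximate mass $g_j$.

\begin{lemma}\label{lem:scales}
For an admissible $G$ with $a=1$, one can compute in polynomial time rationals $1\ge x_1>\dots>x_{J+1}>0$, $t_j\in(1+x_{j+1},1+x_j)$ and $g_j>0$ with the following properties. Here $d_j=1+x_j-t_j$ and $e_j=\eps_jd_j$.
\begin{enumerate}
\item[(a)] $(1+x_j-\tau)G(\tau)\le d_jg_j$ for all $\tau$.
\item[(b)] $G(t_j)-G(1+x_{j+1})\ge(1-\eta)g_j$, and $G(1+x_1)\le\eta$.
\item[(c)] $4kx_{j+1}\le\eta e_j$.
\item[(d)] $\eta w_j/g_j$ exceeds $A$, and it exceeds $w_ix_i/(e_ig_i)$ for every $i<j$.
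\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_j=\zeta^j$ for a small $\zeta$ chosen below, and put $\Pi_j=\sup_\tau(1+x_j-\tau)G(\tau)$. This lies between $\frac{x_j}2G(1+\frac{x_j}2)$ and $x_jG(1+x_j)$, so $\Pi_j=\Theta(x_j^{1+\kappa})$. By computability, we can find rationals $t_j$ and $\hat\Pi_j\ge\Pi_j$ with $d_jG(t_j)\ge(1-\eta/2)\hat\Pi_j$. Set $g_j=\hat\Pi_j/d_j$. Then (a) holds, and $(1-\eta/2)g_j\le G(t_j)\le g_j$.

We have $d_j\le x_j$ and $G(t_j)=O(x_j^\kappa)$, and the product of these two quantities is $\Theta(x_j^{1+\kappa})$. Hence $d_j=\Theta(x_j)$ and $g_j=\Theta(x_j^\kappa)$. Let $\Lambda\ge2$ bound $k$, $A$ and all $w_j$, $1/w_j$, $1/\eps_j$. Then each of
\[
\frac{G(1+x_{j+1})}{g_j},\qquad G(1+x_1),\qquad \frac{kx_{j+1}}{e_j},\qquad \frac{Ag_j}{w_j},\qquad \frac{w_ix_ig_j}{e_ig_iw_j}\quad(i<j)
\]
is $O(\Lambda^3\zeta^{\min(\kappa,1)})$. So (b)--(d) hold for $\zeta=(\eta/\Lambda)^C$, where the integer $C$ depends only on $G$. Property (b) implies $t_j>1+x_{j+1}$. All numbers have polynomially many bits.
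\end{proof}

\noindent\textbf{The instance.}
For a scaling factor $\lambda>0$, set
\[
s_j=t_j+e_j\le1+x_j,\qquad c_j=\frac{\lambda w_j}{e_jg_j},\qquad c^*=\max_jc_j .
\]
The \emph{main} outcomes are the signals and one more outcome $+$. Outcome $+$ has reward $1$, and every other outcome has reward $0$. The actions are as follows.
\begin{center}
\begin{tabular}{llll}
\toprule
Action & Cost & Probability of $+$ & Probabilities of signals\\
\midrule
null action & $0$ & $0$ & none\\
fee action for $v\in V$ & $0$ & $0$ & $\lambda A$ on $v$\\
guard for $v\in V$ & $c^*$ & $c^*$ & $c^*$ on $v$\\
server $S$ of block $j$ & $c_j$ & $c_js_j$ & $c_j(t_j+\eta e_j)/|S|$ on each $v\in S$\\
spoiler $v$ of block $j$ & $c_j$ & $c_js_j$ & $c_js_j$ on $v$\\
\bottomrule
\end{tabular}
\end{center}
Choose $\lambda$ so that each action $b$ puts total probability $f_b\le1/n$ on the main outcomes. Add one \emph{filler} outcome per action. Action $b$ gives probability $1/n-f_b$ to its own filler and $1/n$ to each other filler.

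For $b\ne{\rm null}$, the vector $F_b-F_{\rm null}$ is non-zero at the filler of $b$ and zero at the other fillers. These $n-1$ vectors are therefore independent. Their coordinates sum to $0$, while those of $F_{\rm null}$ sum to $1$. Thus $F$ has rank $n$.

Let $M_b(p)\le\langle F_b,p\rangle$ be the expected payment on main outcomes. The null action collects at least as much on fillers as any other action. Hence
\begin{equation}\label{eq:ir}
M_b(p)\ge\theta c_b\quad\text{whenever type $\theta$ chooses }(p,b).
\end{equation}

\begin{lemma}\label{lem:lower}
For $I\subseteq V$, the contract that pays $1$ on the signals in $I$ and $0$ elsewhere earns at least $\lambda\big((1-2\eta)w-A\big)$, where $w$ is the total weight of the blocks that $I$ satisfies.
\end{lemma}
\begin{proof}
Only fee actions are paid more than their reward, and they lose at most $\lambda A$. Let $I$ satisfy block $j$, and take $\theta\in(1+x_{j+1},t_j]$. A server of $j$ contained in $I$ gives this type utility at least $\eta c_je_j=\lambda\eta w_j/g_j$. Every other action gives less:
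\begin{itemize}
\item The remaining actions of block $j$ have the same cost and pay less.
\item The null action, the guards and the blocks $i>j$ give at most $0$, since $s_i\le1+x_{j+1}<\theta$.
\item Fee actions give at most $\lambda A$, and a block $i<j$ gives at most $c_ix_i$. Both are smaller by (d).
\end{itemize}
So this type yields profit $(1-\eta)c_je_j$. By (b), the interval contributes at least $(1-\eta)^2\lambda w_j$. The intervals of different blocks are disjoint.
\end{proof}

For the upper bound, fix any menu $P$. Define the \emph{level} $\ell_v$ of a signal, and a number $Y$, by
\[
\ell_v=\max_{p\in P}(p_++p_v),\qquad Y=\min\Big\{1,\max_{p\in P,\,v\in V}p_v\Big\}.
\]
Call $v$ \emph{$j$-tight} if $\ell_v\ge1-2kx_j$. A $j$-tight signal is $i$-tight for all $i\le j$.

\begin{lemma}\label{lem:upper}
There are numbers $h_j\ge0$ such that $U(P)\le\lambda\big(\sum_jh_j-(1-\eta)AY\big)$ and:
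\begin{enumerate}
\item[(i)] $h_j\le w_j/\eps_j$.
\item[(ii)] If $h_j>0$, then some spoiler of $j$ is $j$-tight, or all signals in some server of $j$ are $j$-tight.
\item[(iii)] If $\eps_j\le1/2$ and some spoiler of $j$ is $(j+1)$-tight, then $h_j\le2\eta w_j$.
\item[(iv)] If $\{v\}$ is a server of $j$ and $v$ is $(j+1)$-tight, then $h_j\le w_j\big(\eps_j+(1-\eps_j)Y+\eta\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c_j\tau_j$ be the largest expected payment that $P$ offers for an action of block $j$. A type who chooses this block receives exactly that payment and has $\theta\le\tau_j$. Define
\[
\lambda h_j=c_j\max\{s_j-\tau_j,0\}\cdot\Pr[\text{the agent chooses block }j].
\]
Actions outside the blocks have non-positive welfare. So the types $\theta\le1+x_1$ contribute at most $\lambda\sum_jh_j$. For a type $\theta>1+x_1$, all actions have non-positive welfare, and some fee action gives utility at least $\lambda AY$. These types have mass at least $1-\eta$, which proves the bound on $U(P)$.

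Properties (i)--(iv) are trivial if $h_j=0$, so assume $h_j>0$. Put $\sigma=(s_j-\tau_j)/e_j>0$ and $\eps=\eps_j$. Then $1+x_j-\tau_j=d_j(1-\eps+\eps\sigma)$, and (a) gives
\begin{equation}\label{eq:h}
h_j\le w_j\sigma\,\frac{G(\tau_j)}{g_j}\le\frac{w_j\sigma}{1-\eps+\eps\sigma}.
\end{equation}
This proves (i).

For (ii), take a type $\theta$ who chooses a pair $(p,b)$ in block $j$. Then $1\le\theta\le\tau_j<s_j$. Every signal satisfies $p_++p_v\le s_j\le1+x_j$. Otherwise its guard would give this type more than $c^*(s_j-\theta)>c_j(\tau_j-\theta)$. Let $S$ be the set of signals that $b$ can produce. By \eqref{eq:ir} and $t_j+\eta e_j\le s_j$, the average of $p_++p_v$ over $S$ is at least $1/s_j\ge1-x_j$. Each term is therefore at least
\[
|S|(1-x_j)-(|S|-1)(1+x_j)\ge1-2kx_j .
\]

Now let $v$ be $(j+1)$-tight. Take $p$ attaining $\ell_v$ and put $y=\min\{p_v,1\}\le Y$. Then $p_++y\ge1-2kx_{j+1}$. Since $s_j\le2$, property (c) gives $s_j(p_++y)\ge s_j-\eta e_j$.

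If $v$ is a spoiler of $j$, then $\tau_j\ge s_j(p_++y)$. So $\sigma\le\eta$, and \eqref{eq:h} gives (iii).

If $\{v\}$ is a server of $j$, then $\tau_j\ge s_jp_++t_jy=s_j(p_++y)-e_jy$. So $\sigma\le Y+\eta$. The identity
\[
(1-\eps+\eps\sigma)\big(\eps+(1-\eps)\sigma\big)=\sigma+\eps(1-\eps)(1-\sigma)^2
\]
and \eqref{eq:h} give $h_j\le w_j(\eps+(1-\eps)\sigma)$, which proves (iv).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\noindent\textbf{Hardness.}
For every $\delta'>0$, it is NP-hard to approximate the independence number $\iota$ of an $N$-vertex graph within a factor $N^{1-\delta'}$ \cite{Hastad,Zuck}. Given such a graph, use its vertices as signals. Set $k=\lceil4/\delta\rceil$, $A=1$ and $\eta=1/(4N^k)$.

Create one block for each $k$-tuple of vertices, with $w_j=1$ and $\eps_j=1/2$. Its only server is the set $S$ of vertices in the tuple. Its spoilers are the vertices with a neighbor in $S$. The instance has $n=O(N^{k+1})$ actions, and Lemma~\ref{lem:lower} gives $\OPT_{\rm single}\ge\lambda(\iota^k-2)$.

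Given a menu $P$, compute the independent set
\begin{equation}\label{eq:decode}
I(P)=\{v:\ \ell_v>\ell_{v'}\text{ for every neighbor }v'\text{ of }v\}.
\end{equation}
Call block $j$ exceptional if some signal is $j$-tight but not $(j+1)$-tight. At most $N$ blocks are exceptional. Suppose that $j$ is not exceptional and $h_j>2\eta$. By (iii), none of its spoilers is $j$-tight. By (ii), all of its server $S$ is $j$-tight. Hence $S\subseteq I(P)$. Since every $h_j$ is at most $2$,
\[
U(P)\le\lambda\big(2|I(P)|^k+2N+1\big).
\]
Put $s=\max\{|I(P)|,1\}$. If $P$ is $n^{\delta-1}$-approximate in either format, then $\iota^k=O(n^{1-\delta}Ns^k)$. Thus $\iota/s=O(N^{1-\delta+2/k})=O(N^{1-\delta/2})$, which is NP-hard to achieve.

\medskip\noindent\textbf{The matching algorithm.}
The ratio $O(n)$ is known \cite{ADLT}; for our priors it is attained explicitly as follows. Write $W(\theta)=W_0+\sum_i\gamma_i\max\{z_i-\theta,0\}$, with fewer than $n$ breakpoints $z_i$ and with $\gamma_i>0$. The zero contract earns $W_0$. For $z_i>1$, put $t=(1+z_i)/2$. Since $R^*(z_i)\ge\gamma_iz_i$, the contract $(t/z_i)r$ earns at least
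\[
\gamma_i(z_i-t)G(t)=\Omega\big(\gamma_i(z_i-1)G(z_i)\big)=\Omega\big(\E[\gamma_i\max\{z_i-\theta,0\}]\big),
\]
using the growth condition. The best of these contracts earns $\Omega(\E[W]/n)$, and $\E[W]\ge\OPT_{\rm menu}$. \qed

\section{A Lossless Reduction from Multi-Parameter to Single-Parameter BCD}\label{sec:main}

We say that a maximization problem is in \emph{poly-APX} if it has the following properties. Its solutions $y$ are strings of polynomial length. Feasibility and the rational value $\val(y)$ are computable in polynomial time. A polynomial-time algorithm finds a feasible $y_0$ with $\val(y_0)\ge\OPT/\rho\ge0$, for a known, polynomially bounded integer $\rho$.

\begin{theorem}\label{thm:main}
Fix an admissible prior $G$. There is a polynomial-time algorithm that takes a multi-parameter instance $I^M$ and a format (menu or single contract), and outputs a single-parameter instance $I^S$ with prior $G$ and with $F$ of full row rank, such that the following holds. For every $\beta\in(0,1]$, any $\beta$-approximate menu or single contract for $I^S$ can be converted in polynomial time into a $\beta$-approximate solution of $I^M$ in the given format. Neither algorithm depends on $\beta$.

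The same holds with any maximization problem in poly-APX in place of multi-parameter BCD.
\end{theorem}

\subsection{Implications for Finite Type Spaces}

The results also hold in the model of \cite{CCLXZ}, where a finite prior $\mu$ on types $\theta_1<\dots<\theta_K$ is part of the input. Such a prior is \emph{regular} if the virtual costs $\theta_i+(\theta_i-\theta_{i-1})\sum_{i'<i}\mu(\theta_{i'})/\mu(\theta_i)$ are non-decreasing.

\begin{corollary}\label{cor:finite}
Theorem~\ref{thm:main} and the hardness in Theorem~\ref{thm:hard} hold with a finite regular prior on $[1,2]$ in place of $G$. In particular, $K^{\delta-1}$-approximate menus and single contracts are NP-hard to compute, in both single-parameter and multi-parameter BCD.
\end{corollary}
\begin{proof}
Build the block instance for the uniform prior on $[1,2]$. Round each type up to the nearest point of $\{t_J,\dots,t_1,2\}$. The distribution function does not increase anywhere and is unchanged at each $t_j$, so (a) and (b) still hold. Lemmas~\ref{lem:lower} and~\ref{lem:upper} use nothing else about the prior except $\theta\ge1$. There are now $K=J+1\le n$ types. Their virtual costs are $\theta_1$ and $\theta_i+\theta_{i-1}-1$ for $i\ge2$, which increase.
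\end{proof}

\subsection{Construction of the Reduction}

\noindent\textbf{Multi-parameter BCD is in poly-APX.}
Let a solution assign an action to each type. The best menu, or single contract, that implements the assignment is given by a linear program. Call the assignment feasible if this program is feasible, and let its value be the optimum. Apply Fact~\ref{fact:lin} to the type with the largest probability-weighted welfare. The resulting linear contract induces an assignment of value at least $\OPT/(nK)$.

It therefore suffices to treat an arbitrary poly-APX instance. Let $z_0=\val(y_0)$. If $z_0=0$, then $y_0$ is optimal, so assume $z_0>0$. Values have polynomially many bits, so we can compute $\Delta\in(0,z_0]$ such that distinct values differ by at least $\Delta$. Set
\[
\nu=\Delta/(8\rho),\qquad Z=2\rho z_0 .
\]

\noindent\textbf{From the instance to a weighted graph.}
Let $d$ be the least integer with $2^d\nu>\rho z_0$, so that $2^d\nu\le Z$. A polynomial-size circuit checks that $y$ is feasible with $\val(y)\ge0$, and computes the $d$ bits of $\lfloor\val(y)/\nu\rfloor$. Express its accepting computations by a 3-CNF formula with $M$ clauses.

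Create a vertex of weight $Z$ for each occurrence of a literal in a clause. For $i=0,\dots,d-1$, create a vertex of weight $2^i\nu$, labeled by the variable for bit $i$. Join two vertices if they belong to the same clause or have complementary labels. Let $V$ be the vertex set and $\omega$ the weight function. Then $\omega(V)\le(3M+1)Z$, and:
\begin{enumerate}
\item[(G1)] Some independent set has weight at least $MZ+\OPT-\nu$.
\item[(G2)] From an independent set $I$ with $\omega(I)>MZ$, one can compute a feasible $y$ with $\val(y)\ge\omega(I)-MZ$.
\end{enumerate}
For (G1), take the computation on an optimal $y$, and select one true literal per clause and all true bits. For (G2), the bit vertices weigh less than $Z$ in total, so $I$ has exactly one vertex in every clause. Its labels extend to a satisfying assignment in which its bit vertices are true.

\medskip\noindent\textbf{From the graph to a block system.}
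Use $V$ as the set of signals, and set
\[
q=8\rho(3M+1),\qquad B=\frac{\omega(V)}q\le\frac{z_0}4,\qquad A=MZ+\frac{z_0}2+B,\qquad \eta=\frac{\nu}{4\omega(V)+A}.
\]
Each vertex $v$ gets a \emph{chain} of $q^2+1$ consecutive blocks.
\begin{itemize}
\item The first $q^2$ blocks are \emph{ordinary}. They have $w_j=\omega(v)/q^2$ and $\eps_j=1/q$. Their only server is $\{v\}$, and their spoilers are the neighbors of $v$.
\item The last block is the \emph{anchor}. It has $w_j=\omega(v)/q$, $\eps_j=1$ and no spoilers. Its servers are $\{v\}$ and $\{v'\}$ for each neighbor $v'$ of $v$.
\end{itemize}
Every block of the chain has $w_j/\eps_j=\omega(v)/q$, and the anchors have total weight $B$. Let $I^S$ be the block instance of this system. It has polynomial size because $q$ is polynomially bounded.

\subsection{Main Argument}

The theorem follows from two lemmas.

\begin{lemma}\label{lem:A}
Some single contract for $I^S$ earns at least $\lambda(\OPT-z_0/2-2\nu)$.
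\end{lemma}

\begin{lemma}\label{lem:B}
From any menu $P$ for $I^S$, one can compute in polynomial time a feasible $y$ with $U(P)\le\lambda(\val(y)-z_0/2+\nu)$.
\end{lemma}

Both bounds contain the shift $-z_0/2$. Relative to its value, a suboptimal solution suffers more from this shift than an optimal one. That difference pays for the errors of order $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be $\beta$-approximate in either format, so that $U(P)\ge\beta\,\OPT_{\rm single}(I^S)$. Let $y$ be given by Lemma~\ref{lem:B}, and put $z=\val(y)$. If $z=\OPT$, we are done. Otherwise $\OPT-z\ge\Delta$, and
\[
\nu(\OPT+2z)\le3\nu\rho z_0\le\frac{z_0}2(\OPT-z).
\]
This rearranges to $(z-z_0/2+\nu)\OPT\le z(\OPT-z_0/2-2\nu)$. The last factor is positive, since $\OPT\ge z_0\ge8\nu$. The two lemmas now give
\[
\beta\le\frac{z-z_0/2+\nu}{\OPT-z_0/2-2\nu}\le\frac z{\OPT}.\qedhere
\]
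\end{proof}

\subsection{Proof of Lemma~\ref{lem:A}}

Extend the set in (G1) to a maximal independent set $I$. By independence, $I$ satisfies the ordinary blocks of every $v\in I$. By maximality, it satisfies every anchor. These blocks have total weight $\omega(I)+B\le2\omega(V)$. Since $4\eta\,\omega(V)\le\nu$, Lemma~\ref{lem:lower} gives a contract that earns at least
\[
\lambda(\omega(I)+B-A-\nu)\ge\lambda(\OPT-z_0/2-2\nu).\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:B}}

Let $I=I(P)$ be the independent set defined in \eqref{eq:decode}. We bound the numbers $h_j$ of Lemma~\ref{lem:upper} one chain at a time.

Fix $v$, and let $j^*$ be the last block of its chain with $h_{j^*}>0$. If there is none, the chain contributes nothing. By (i), $h_{j^*}\le\omega(v)/q$. By (ii), $v$ or one of its neighbors is $j^*$-tight. Hence every signal of highest level among $v$ and its neighbors is $(j+1)$-tight for all $j<j^*$. The blocks of the chain before $j^*$ are ordinary and have total weight at most $\omega(v)$. There are two cases.
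\begin{itemize}
\item If $v\notin I$, a neighbor of $v$ attains the highest level. By (iii), these blocks contribute at most $2\eta\,\omega(v)$.
\item If $v\in I$, then $v$ attains it. By (iv), they contribute at most $\omega(v)\big(\frac1q+(1-\frac1q)Y+\eta\big)$.
\end{itemize}
Summing over $v$ and using $\eta(2\omega(V)+A)\le\nu$, we obtain
\[
\frac{U(P)}\lambda\le B+\omega(I)\Big(\frac1q+\Big(1-\frac1q\Big)Y\Big)-AY+\nu .
\]
The right side is affine in $Y\in[0,1]$. At $Y=0$ it is at most $2B+\nu\le z_0/2+\nu$. At $Y=1$ it equals $\omega(I)-MZ-z_0/2+\nu$. Therefore
\[
U(P)\le\lambda\big(\max\{z_0,\ \omega(I)-MZ\}-z_0/2+\nu\big).
\]
If $\omega(I)-MZ>z_0$, return the solution given by (G2). Otherwise return $y_0$. \qed

\section{When Is the Single-Parameter Problem Easier?}\label{sec:easy}

Both conditions in the definition of an admissible prior are needed.

\begin{theorem}\label{thm:easy}
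Fix a tame prior $G$ and either format.
\begin{enumerate}
\item[(1)] If $a=0$, the contract $r/2$ is a constant-factor approximation.
\item[(2)] If $a>0$ and $G(a)>0$, then for each fixed $\gamma\in(0,1/2)$, a $(1-2\gamma)$-approximation can be computed in time $n^{O(\log^2n)}\poly(L)$, where $L$ is the input length.
\end{enumerate}
Consequently, unless NP has quasi-polynomial-time algorithms, a reduction as in Theorem~\ref{thm:main} exists for $G$ if and only if $G$ is admissible.
\end{theorem}
\begin{proof}
Part (1) follows the argument of \cite{ADLT} for slowly increasing priors. The growth condition gives a constant $D$ with $G(t)\le D\,G(t/2)$ for all $t\ge0$. The function $R^*$ is a non-negative combination of a constant and indicators $\mathbf 1[\theta\le t]$. Hence
\[
U(r/2)=\tfrac12\E[R^*(2\theta)]\ge\tfrac1{2D}\E[R^*(\theta)]\ge\tfrac1{2D}\E[W(\theta)]\ge\tfrac1{2D}\OPT_{\rm menu}.
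\]
Part (2) is proved in Appendix~\ref{app:atom}. In either case, a reduction would give a quasi-polynomial-time constant-factor approximation for multi-parameter BCD. That task is NP-hard by Corollary~\ref{cor:finite}.
\end{proof}

We have seen that full rank does not help under limited liability. The other relaxation considered in \cite{CCLXZ} allows negative payments and requires only that every type have non-negative utility. On its own, it does not help either.

\begin{proposition}\label{prop:ul}
Consider single-parameter BCD without limited liability, with a finite regular prior on $K$ types given in the input. For every $\delta\in(0,1)$, it is NP-hard to compute a $K^{\delta-1}$-approximate single contract or menu.
\end{proposition}

The proof is in Appendix~\ref{app:ul}. Unlike our main reduction, it chooses the prior.

\appendix
\section{Missing Proofs in Section~\ref{sec:easy}}

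\subsection{Proof of Theorem~\ref{thm:easy}(2)}\label{app:atom}

Let $a=1$, $\mu=G(1)$, $Q=W(1)/\mu$ and $n\ge2$. Write $\OPT$ for the optimum in the given format. Fact~\ref{fact:lin} gives $\mu W(1)\le n\OPT$, so $Q=O(n\OPT)$. If $Q=0$, the zero contract is optimal, so assume $Q>0$.

Let $\xi>0$ be a small constant. The constants in the error terms below depend on $G$ and $\gamma$ but not on $\xi$. Fix a solution $P^*$ with $U(P^*)\ge(1-\xi)\OPT>0$, and let $b(\theta)$ be the action it induces. Since $U(P^*)\ge0$, we have $\mu\,u_{P^*}(1)\le\E[W]\le W(1)$. Thus $u_{P^*}(1)\le Q$.

For a menu $P$ and $t\in(0,1]$, let $P_t=\{tp+(1-t)r:p\in P\}$. Suppose a pair has profit $\pi$ under $P$. Under $P_t$ it has profit $t\pi$, and the agent's utility from it is larger by $(1-t)\pi$.

\medskip\noindent\textbf{Step 1: types away from the atom work little.}
We claim that
\begin{equation}\label{eq:effort}
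\E[(\theta-1)c_{b(\theta)}]=O(\log n)\,\OPT .
\end{equation}
Let $t\pi_t(\theta)$ be the profit from type $\theta$ under $P^*_t$, so that $\E[\pi_t]\le\OPT/t$. The function $t\mapsto u_{P^*_t}(\theta)$ is convex, with subgradient $-\pi_t(\theta)$. Hence
\[
D(\theta)=\int_{1/n}^1(\pi_t(\theta)-\pi_1(\theta))\,dt
\]
is non-negative. Since $\E[\pi_1]\ge0$, we have $\E[D]\le\OPT\ln n$. Also $\int_{1/n}^1\pi_t(\theta)\,dt\ge-u_{P^*}(\theta)$, which gives
\[
\theta c_{b(\theta)}-R_{b(\theta)}\le D(\theta)-\pi_1(\theta)/n .
\]
Moreover $\E[\pi_1\mathbf 1_{\theta>1}]\ge-\mu\pi_1(1)\ge-\mu W(1)\ge-n\OPT$. Therefore
\begin{equation}\label{eq:loss}
\E\big[(\theta c_{b(\theta)}-R_{b(\theta)})\mathbf 1_{\theta>1}\big]\le(1+\ln n)\OPT .
\end{equation}

For $z>1$, the contract $r/z$ shows that $\mu(1-1/z)R^*(z)\le\OPT$. Integrating the slopes in the proof of Fact~\ref{fact:lin} gives
\[
W(z)=\int_0^1R^*(z/\alpha)\,d\alpha\le\frac{\OPT}\mu\,z\ln\frac z{z-1}.
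\]
With the growth condition, this yields $\E[W(\frac{1+\theta}2)\mathbf 1_{\theta>1}]=O(\OPT)$. Every action satisfies $\frac{\theta-1}2c_b\le W(\frac{1+\theta}2)+\theta c_b-R_b$. Together with \eqref{eq:loss}, this proves \eqref{eq:effort}.

\medskip\noindent\textbf{Step 2: approximate incentives suffice.}
This step is the argument of \cite{DRT2}. Assign to type $\theta$ any pair $(p,b)$ from a menu $P$. Define its \emph{regret} as $u_P(\theta)-\langle F_b,p\rangle+\theta c_b$, and its \emph{score} as $\langle F_b,r-p\rangle-\text{regret}/\gamma$. Under $P_{1-\gamma}$, the agent maximizes his original utility plus $\gamma$ times the original profit. His original utility is at most $u_P(\theta)$, so the pair he chooses has original profit at least the score. Thus $P_{1-\gamma}$ earns at least $1-\gamma$ times the score from each type.

\medskip\noindent\textbf{Step 3: few pairs suffice.}
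By the growth condition and Markov's inequality, there is $\delta=(\xi/n)^{O(1)}$ such that the types outside $\{1\}\cup(1+\delta,1+1/\delta]$ have mass at most $\xi/n$. Partition this set into $O(\log^2n)$ \emph{cells}: the point $1$, and intervals on which $\theta-1$ varies by a factor of at most $1+\xi/\log n$.

Draw a representative $\theta'$ of each cell from the conditional prior, or arbitrarily if the cell has mass zero. Assign the pair that $\theta'$ chooses under $P^*$ to the whole cell. In expectation, the total profit on the cells is unchanged, so it is at least $U(P^*)-\xi W(1)/n$. A type $\theta$ in the cell has regret at most
\[
(\theta'-\theta)(c_{b(\theta)}-c_{b(\theta')})\le\frac\xi{\log n}\Big((\theta-1)c_{b(\theta)}+(\theta'-1)c_{b(\theta')}\Big).
\]
Deleting the unassigned contracts can only lower regrets. By \eqref{eq:effort}, some choice of one pair per cell has total score at least $(1-O(\xi))\OPT$ on the cells. The resulting menu $P$ satisfies $u_P(1)\le Q$.

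Under any menu with $u_P(1)\le Q$, the action $b$ chosen by type $\theta$ satisfies $(\theta-1)c_b\le Q$. So the actions assigned to interval cells cost at most $Q/\delta$, and $u_P$ is $(Q/\delta)$-Lipschitz on those cells.

\medskip\noindent\textbf{Step 4: the algorithm.}
Enumerate the $n^{O(\log^2n)}$ assignments of actions to cells, allowing only costs up to $Q/\delta$ on interval cells. For each assignment, maximize the total score over one contract per cell, subject to $u_P(1)\le Q$. In the single-contract format, require the contracts to be equal.

To do this efficiently, split the interval cells into polynomially many pieces of length at most $\xi\delta/n$. Replace each type by the right end of its piece. This changes the total score by $O(\xi Q/n)=O(\xi)\OPT$. Scores on the cells are at most $2^{\poly(L)}$ in absolute value, and $\OPT\ge2^{-\poly(L)}$, so polynomially many bits of each mass give the same accuracy. Since $u_P(\theta)$ is a maximum of affine functions of the contracts, the resulting problem is a linear program.

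Let $P$ be the best menu found, and output $P_{1-\gamma}$. For the analysis, assign a zero-cost action to the types outside the cells. Each then has score at least $-Q-Q/\gamma$, so together they lose $O(\xi)\OPT$. By Step 2, $U(P_{1-\gamma})\ge(1-\gamma)(1-O(\xi))\OPT$. For small enough $\xi$, this is at least $(1-2\gamma)\OPT$. \qed

\subsection{Proof of Proposition~\ref{prop:ul}}\label{app:ul}

We combine geometric types, as in \cite{CCLXZ}, with the counting argument for semi-induced matchings from \cite{CLN}. Take an $N$-vertex graph with independence number $\iota$. Let $k=\lceil2/\delta\rceil$ and $K=N^k$, and identify $1,\dots,K$ with the $k$-tuples of vertices. Let $S_j$ consist of $j$ and all tuples that are adjacent to $j$ in some coordinate. Set
\[
D=K(K+1),\qquad \theta_j=D^j,\qquad f_j=D^{-j^2},\qquad w_j=f_jD^{-j},\qquad \mu(\theta_j)=\lambda/w_j,
\]
where $\lambda$ normalizes $\mu$. The virtual cost of $\theta_j$ lies in $[\theta_j,2\theta_j]$, so the prior is regular.

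Each tuple is an outcome of reward $1$, and there is a dummy outcome $0$ of reward $0$. A zero-cost action always yields the dummy. For $o\in S_j$, action $(j,o)$ costs $(f_j-w_j)/\theta_j$. It yields $o$ with probability $f_j$ and the dummy otherwise. For type $j$, the actions $(j,\cdot)$ have welfare $w_j$. The actions $(i,\cdot)$ have welfare at most $0$ if $i<j$, and at most $f_{j+1}\le w_j/D^2$ if $i>j$.

\medskip\noindent\textbf{Lower bound.}
For a maximum independent set $I$, pay $1-D^{-j}/2$ on each outcome $j\in I^k$ and $0$ elsewhere. No payment exceeds its reward, so no type causes a loss. Each type $j\in I^k$ chooses $(j,j)$, which gives $w_j/2$ to each party. This contract earns at least $\lambda\iota^k/2$.

\medskip\noindent\textbf{Upper bound.}
Let $P$ be a menu with $U(P)\ge0$. The agent's expected utility is at most the expected welfare, which is at most $\lambda K$. Every type can collect the dummy payment of any contract. So $p_0\le\lambda K\le Kw_j$ for all $p\in P$ and all $j$.

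Call type $j$ \emph{good} if it yields profit above $w_j/K$. A good type chooses an action $(j,o_j)$, under a contract $p$ with $p_0+f_j(p_{o_j}-p_0)\ge f_j-w_j$. Suppose $i<j$ and $o_j\in S_i$. By choosing $p$ and $(i,o_j)$, type $i$ obtains at least
\[
w_i+p_0-\frac{f_i}{f_j}(w_j+p_0)\ge w_i-(K+1)\frac{f_iw_j}{f_j}\ge w_i\Big(1-\frac1K\Big).
\]
The first inequality holds because the left side decreases in $p_0$. Hence $i$ is not good. In other words, $o_j\notin S_i$ for all good $i<j$.

The good tuples with $o_j=j$ therefore project to an independent set in each coordinate. If $s$ is the largest size of such a projection, there are at most $s^k$ of these tuples. Every other good $j$ has a coordinate in which $o_j$ is adjacent to $j$. Record that coordinate and the vertex of $j$ there. Two good types $i<j$ with the same record would have $o_j\in S_i$, so there are at most $kN$ such types. Thus
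\[
U(P)\le\lambda(s^k+kN+1).
\]
If $P$ is $K^{\delta-1}$-approximate, then $\iota/\max\{s,1\}=O(N^{1-\delta+1/k})=O(N^{1-\delta/2})$. This is NP-hard to achieve \cite{Zuck}. \qed

\end{document}
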